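\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\EE{\mathrm{E}}
\def\e{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\begin{document}
\title{Large deviations of Poisson cluster processes\\ by convexity and infinite divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Bordenave and
Torrisi for stationary Poisson cluster processes. It uses one convexity
inequality, a random colouring of the clusters and Cram\'er's theorem, and
it needs neither a steepness condition nor a moment of the cluster radius.
The same argument covers Hawkes processes, sample paths and spatial processes.
\end{abstract}

\section{Introduction}

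A Poisson cluster process is obtained by replacing each point of a Poisson
process with an independent finite cluster. The best known example is the
self-exciting process of Hawkes (1971), whose cluster structure was found
by Hawkes and Oakes (1974). Daley and Vere-Jones (2003) describe the general
theory and its applications.

Large deviations for these models go back at least to Burton and Dehling
(1990). The main theorem of Bordenave and Torrisi (2007), their Theorem 3.2,
is a large deviation principle for the number of points in a long interval.
It assumes that the moment generating function of the cluster size is finite
near the origin and essentially smooth, and that the cluster radius satisfies
a moment condition. Their proof treats a truncated process first, then
estimates the contribution of distant clusters, and finally deals with the
boundary of the domain in the G\"artner--Ellis theorem through subsequences
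and exposed points. For marked Hawkes processes started from an empty past,
Karabash and Zhu (2015) use an integral equation, the G\"artner--Ellis theorem
and a change of measure; see Karim, Laeven and Mandjes (2025) for the
multivariate case and Gao and Zhu (2021) for precise asymptotics.

The proof below takes about a page and assumes only that the mean cluster size
is finite. For the upper bound, convexity shows that spreading out the points
of a cluster can only decrease exponential moments. For the lower bound, a
random colouring of the clusters writes the count as a sum of independent and
identically distributed (iid) terms, and only the weak limit of one term is
needed. The proof involves no truncation and does not use the
G\"artner--Ellis theorem.

Both halves have antecedents. For Hawkes processes and positive arguments,
the exponential moment bound (\ref{eq:dom}) was obtained by Leblanc (2025),
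by tiling the line with translates of the interval. Bounding the probability
that an average lies in a convex set by the probability that all its terms do
is the classical subadditive method, see Bahadur and Zabell (1979). Cram\'er's
theorem for summands with weakly convergent laws was studied by Bolthausen
(1984). Our contribution is to observe that infinite divisibility makes this
method applicable to cluster processes, and that a single inequality controls
both tails.

Section 2 fixes the notation and states the classical facts we use. Section 3
contains the proof of the main theorem and its specialization to Hawkes
processes. The remaining sections are not needed for that proof. Section 4
extends it to sample paths, and corrects the rate function in one of the
sample path statements of Bordenave and Torrisi (2007). Section 5 treats
spatial processes, and Section 6 collects some final comments. Results of
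Bordenave and Torrisi are numbered as in the arXiv version of their paper.

\section{Preliminaries}

\subsection{Poisson cluster processes}

Let $C_0$ be a random finite family of points $Y_1,\ldots,Y_S$ of $\R$,
repetitions being allowed, and let $L=\max_j|Y_j|$ be its radius. As in
Bordenave and Torrisi (2007), the standing assumption is
\[
S\geq1,\qquad \EE[S]<\infty .
\]
Let $\{X_i\}$ be a Poisson process on $\R$ with intensity $\nu>0$, whose points
are called immigrants. Attach to them independent copies of $C_0$, and
translate the $i$-th copy by $X_i$. The Poisson cluster process consists of
all the points so obtained, and $N(W)$ is the number of them in the set $W$.

For a bounded Borel set $W$, with Lebesgue measure $|W|$, put
$n_W(x)=\sum_{j=1}^S\mathbf 1\{x+Y_j\in W\}$. This is the contribution to
$N(W)$ of the cluster $C_0$ placed at $x$. Clearly
\begin{equation}\label{eq:mass}
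0\leq n_W(x)\leq S,\qquad \int n_W(x)\dd x=S\,|W| .
\end{equation}
The immigrants marked with their clusters form a Poisson process. By
(\ref{eq:mass}), the mean number of clusters meeting a bounded set is finite.
Hence the exponential formula for Poisson processes (Kingman (1993), Chapters 3
and 5) gives, for all real $\theta_1,\ldots,\theta_k$,
\begin{equation}\label{eq:laplace}
\log\EE\Big[\e^{\sum_j\theta_jN(W_j)}\Big]
=\nu\,\EE\int\Big(\e^{\sum_j\theta_jn_{W_j}(x)}-1\Big)\dd x\ \in(-\infty,\infty].
\end{equation}
We write
\[
\Lambda(\theta)=\nu\,\EE[\e^{\theta S}-1],\qquad
\Lambda^*(x)=\sup_{\theta\in\R}\,(\theta x-\Lambda(\theta)),\qquad
\D_S=\{\theta:\Lambda(\theta)<\infty\}.
\]
The function $\Lambda^*$ is non-negative, convex and lower semi-continuous.
Letting $\theta\to-\infty$ shows that $\Lambda^*(0)=\nu$ and that
$\Lambda^*(x)=\infty$ for $x<0$.

Finally, let $Z(t)$ be the total size of the clusters whose immigrant lies in
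$(0,t]$. Then $Z$ is a compound Poisson process and
$\log\EE[\e^{\theta Z(t)}]=t\Lambda(\theta)$. Note that $Z(t)=N(0,t]$ in the
special case where all the $Y_j$ are zero.

\subsection{Hawkes processes}

Let $h\geq0$ be a Borel function on $(0,\infty)$ whose integral $\mu$ lies in
$(0,1)$. The stationary Hawkes process with fertility rate $h$ is the Poisson
cluster process in which $C_0$ consists of an ancestor at $0$ and all its
descendants, where an individual at $y$ has children according to an
independent Poisson process with intensity $h(\cdot-y)$. Thus $S$ is the total
progeny of a Galton--Watson process with Poisson offspring of mean $\mu$. For
every $\mu\in(0,1)$ it has mean $1/(1-\mu)$ and law
\begin{equation}\label{eq:borel}
P(S=k)=\frac{\e^{-k\mu}(k\mu)^{k-1}}{k!},\qquad k\geq1,
\end{equation}
see Jagers (1975), Theorem 2.11.2.

\subsection{Large deviation principles}

Random elements $V_t$ of a topological space satisfy the large deviation
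principle (LDP) with speed $t$ and rate function $J$ if $J\geq0$ is lower
semi-continuous and
\[
-\inf_{B^\circ}J\leq\liminf_{t\to\infty}\frac1t\log P(V_t\in B)
\leq\limsup_{t\to\infty}\frac1t\log P(V_t\in B)\leq-\inf_{\overline B}J
\]
for each set $B$ such that the $\{V_t\in B\}$ are events. The rate function is
good if its level sets are compact.

The only large deviation result used in Section 3 is the lower bound in
Cram\'er's theorem for real iid variables, which requires no moment assumption
(Dembo and Zeitouni (1998), Theorem 2.2.3). Applied to the unit increments of
$Z$, it states that for each open $G\subset\R$, as $\ell\to\infty$ along the
integers,
\begin{equation}\label{eq:cramer}
\liminf_{\ell\to\infty}\frac1\ell\log P\big(Z(\ell)/\ell\in G\big)\geq-\inf_G\Lambda^* .
\end{equation}

\section{Scalar large deviations}

\subsection{Scalar large deviations of Poisson cluster processes}

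\begin{Theorem}\label{th:main}
The family $\{N(0,t]/t\}$ satisfies the LDP on $\R$ with speed $t$ and rate
function $\Lambda^*$. The rate function is good if $0\in\D_S^\circ$.
\end{Theorem}

Theorem 3.2 of Bordenave and Torrisi (2007) is this statement under the
hypotheses that $0\in\D_S^\circ$, that $\Lambda$ is essentially smooth, and that
$\EE[L\e^{\theta S}]<\infty$ for all $\theta\in\D_S^\circ$. We prepare the proof
with a lemma on $K_t(\theta)=\log\EE[\e^{\theta N(0,t]}]$.

\begin{Lemma}\label{le:K}
We have
\begin{align}
K_t(\theta)&\leq t\Lambda(\theta)&&\text{for all $\theta\in\R$ and $t>0$,}\label{eq:dom}\\
\lim_{t\to\infty}K_t(\theta)/t&=\Lambda(\theta)&&\text{for all $\theta\leq0$.}\label{eq:lim}
\end{align}
\end{Lemma}

\begin{proof}
Write $n(x)=n_{(0,t]}(x)$. On $[0,S]$ the convex function
$u\mapsto\e^{\theta u}-1$ lies below its chord, so
\[
\e^{\theta n(x)}-1\leq\frac{n(x)}{S}\,(\e^{\theta S}-1).
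\]
Integrating, and using (\ref{eq:mass}) and (\ref{eq:laplace}), we get (\ref{eq:dom}).

If $\theta\leq0$, then $\e^{\theta n(x)}-1\geq(\e^{\theta S}-1)\mathbf 1\{n(x)>0\}$.
The set $\{n>0\}=\bigcup_j(-Y_j,t-Y_j]$ has measure at most $\min(St,t+2L)$.
Hence
\[
K_t(\theta)/t\geq\nu\,\EE\big[(\e^{\theta S}-1)\min(S,1+2L/t)\big].
\]
The right-hand side tends to $\Lambda(\theta)$ by dominated convergence, since
$L<\infty$ a.s.\ and $\EE[S]<\infty$. Together with (\ref{eq:dom}) this gives
(\ref{eq:lim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Upper bound.} Let $m=\nu\EE[S]$. Since $\Lambda(\theta)\geq\theta m$, the
supremum defining $\Lambda^*(x)$ may be restricted to $\theta\geq0$ if $x\geq m$,
and to $\theta\leq0$ if $x\leq m$. So the Chernoff bound and (\ref{eq:dom}) give
\[
P(N(0,t]\geq tx)\leq\e^{-t\Lambda^*(x)}\quad(x\geq m),\qquad
P(N(0,t]\leq tx)\leq\e^{-t\Lambda^*(x)}\quad(x\leq m).
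\]
Given a closed set $F$, apply these bounds to the smallest point of
$F\cap[m,\infty)$ and the largest point of $F\cap(-\infty,m]$, when they exist.
We obtain, for every $t>0$,
\begin{equation}\label{eq:upper}
P(N(0,t]/t\in F)\leq2\exp\Big(-t\inf_F\Lambda^*\Big).
\end{equation}

\emph{Lower bound.} It is enough to consider an open interval $G$. Fix an
integer $\ell\geq1$ and let $q=\lceil t/\ell\rceil$, so that $t/q\to\ell$.
Give each cluster one of $q$ colours, independently and uniformly, and let $U_i$
be the number of points of colour $i$ in $(0,t]$. The colour classes are
independent Poisson cluster processes with immigrant intensity $\nu/q$.
Therefore $U_1,\ldots,U_q$ are iid and, by (\ref{eq:lim}),
\[
\log\EE[\e^{\theta U_1}]=K_t(\theta)/q\longrightarrow\ell\Lambda(\theta),\qquad\theta\leq0 .
\]
By the continuity theorem for Laplace transforms, $U_1$ converges in law to
$Z(\ell)$, and so $qU_1/t$ converges in law to $Z(\ell)/\ell$. Now $N(0,t]/t$ is
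the average of the $q$ variables $qU_i/t$, and $G$ is convex. Thus
\[
P(N(0,t]/t\in G)\geq P(qU_1/t\in G)^q .
\]
Since $G$ is open, the portmanteau theorem yields
\[
\liminf_{t\to\infty}\frac1t\log P(N(0,t]/t\in G)\geq\frac1\ell\log P(Z(\ell)/\ell\in G).
\]
Let $\ell\to\infty$ and use (\ref{eq:cramer}).

\emph{Goodness.} If $\Lambda(\delta)<\infty$ for some $\delta>0$, the level sets
of $\Lambda^*$ are bounded, because $\Lambda^*(x)\geq\delta x-\Lambda(\delta)$ and
$\Lambda^*=\infty$ on $(-\infty,0)$.
\end{proof}

\subsection{Scalar large deviations of Hawkes processes}

The next result is Theorem 3.4 of Bordenave and Torrisi (2007) without their
hypothesis $\int_0^\infty th(t)\dd t<\infty$. For instance, it covers the power
laws $h(t)=c(1+t)^{-p}$ with $1<p\leq2$. We give the rate function in the closed
form quoted by Karabash and Zhu (2015).

\begin{Theorem}\label{th:hawkes}
For a stationary Hawkes process with $0<\mu<1$, the family $\{N(0,t]/t\}$
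satisfies the LDP on $\R$ with speed $t$ and good rate function
\begin{equation}\label{eq:hawkes}
\Lambda^*(x)=x\log\frac{x}{\nu+\mu x}-x+\mu x+\nu,\qquad x>0,
\end{equation}
with $\Lambda^*(0)=\nu$ and $\Lambda^*(x)=\infty$ for $x<0$.
\end{Theorem}

\begin{proof}
By Theorem \ref{th:main} it remains to check that $0\in\D_S^\circ$ and to compute
$\Lambda^*(x)$ for $x>0$. The map $\theta(u)=\log u-\mu(u-1)$ is an increasing
bijection from $(0,1/\mu)$ onto $(-\infty,\mu-1-\log\mu)$, and the latter interval
contains $\theta(1)=0$. By (\ref{eq:borel}),
\[
\EE[\e^{\theta(u)S}]=u\sum_{k\geq1}\frac{\e^{-k\mu u}(k\mu u)^{k-1}}{k!}=u,
\]
because the sum is the total mass of the law (\ref{eq:borel}) with parameter
$\mu u<1$. Hence $0\in\D_S^\circ$, and
\[
x\theta(u)-\Lambda(\theta(u))=x\log u-(\nu+\mu x)(u-1).
\]
This expression is largest at $u_x=x/(\nu+\mu x)\in(0,1/\mu)$. So the concave
function $\theta\mapsto\theta x-\Lambda(\theta)$ has a local, hence global, maximum
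at $\theta(u_x)$. Its value there is (\ref{eq:hawkes}).
\end{proof}

\section{Sample path large deviations}

In this section we study the rescaled paths $\xi_\alpha(s)=N(0,\alpha s]/\alpha$,
$s\in[0,1]$, as $\alpha\to\infty$.

\subsection{The topology of point-wise convergence}

Let $\mathcal X$ be the space of all functions $f:[0,1]\to\R$ with $f(0)=0$,
endowed with point-wise convergence. For a partition $\pi$ given by
$0=s_0<\cdots<s_k=1$, put $\tau_j=s_j-s_{j-1}$ and
$\Delta_\pi f=(f(s_j)-f(s_{j-1}))_{1\leq j\leq k}$. Define
\[
J_\pi(x)=\sum_{j=1}^k\tau_j\Lambda^*(x_j/\tau_j),\quad x\in\R^k,
\qquad\quad\tilde J(f)=\sup_\pi J_\pi(\Delta_\pi f),\quad f\in\mathcal X .
\]

\begin{Theorem}\label{th:point}
If $0\in\D_S^\circ$, then $\{\xi_\alpha\}$ satisfies the LDP on $\mathcal X$ with
speed $\alpha$ and good rate function $\tilde J$.
\end{Theorem}

\begin{proof}
Like Bordenave and Torrisi, we use the Dawson--G\"artner theorem (Dembo and
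Zeitouni (1998), Theorem 4.6.1). In our setting it says that the claim holds
provided that, for each $\pi$, the vectors $V_\alpha=\Delta_\pi\xi_\alpha$ satisfy
the LDP on $\R^k$ with speed $\alpha$ and good rate function $J_\pi$.

Fix $\pi$. Let $W_j=(\alpha s_{j-1},\alpha s_j]$ and $n_j=n_{W_j}(x)$, and let
$H_\alpha(\theta)$ be the quantity (\ref{eq:laplace}). The sets $W_j$ are disjoint,
so $\sum_jn_j\leq S$, and convexity gives
\[
\e^{\sum_j\theta_jn_j}-1\leq\sum_j\frac{n_j}{S}\,(\e^{\theta_jS}-1).
\]
Hence $H_\alpha(\theta)\leq\alpha\sum_j\tau_j\Lambda(\theta_j)$ for all
$\theta\in\R^k$. If all $\theta_j\leq0$, then the inequality
$\prod_ja_j-1\geq\sum_j(a_j-1)$ for $a_j\in[0,1]$ and stationarity give
$H_\alpha(\theta)\geq\sum_jK_{\alpha\tau_j}(\theta_j)$. By (\ref{eq:lim}),
\begin{equation}\label{eq:limk}
H_\alpha(\theta)/\alpha\longrightarrow\sum_j\tau_j\Lambda(\theta_j),\qquad\theta\in(-\infty,0]^k .
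\end{equation}

\emph{Upper bound.} Choose $\delta>0$ in $\D_S$. Then
$J_\pi(x)\geq\delta\sum_jx_j-\Lambda(\delta)$, and $J_\pi=\infty$ outside
$[0,\infty)^k$, so $J_\pi$ is good. For $z\in\{0,1,\ldots\}^k$ the Chernoff bound
gives $P(\alpha V_\alpha=z)\leq\e^{-\alpha J_\pi(z/\alpha)}$. Write
$J_\pi=(1-\varepsilon)J_\pi+\varepsilon J_\pi$ with $0<\varepsilon<1$, and sum over
$z$. For every set $F\subset\R^k$ this gives
\[
P(V_\alpha\in F)\leq\exp\Big(-\alpha(1-\varepsilon)\inf_FJ_\pi\Big)\,
\e^{\varepsilon\alpha\Lambda(\delta)}\,(1-\e^{-\varepsilon\delta})^{-k}.
\]
The upper bound follows on letting $\alpha\to\infty$ and then $\varepsilon\to0$.

\emph{Lower bound.} It suffices to consider a product $G=G_1\times\cdots\times G_k$
of open intervals. Colour the clusters with $q=\lceil\alpha/\ell\rceil$ colours.
Then $\alpha V_\alpha$ is a sum of $q$ iid vectors. By (\ref{eq:limk}), each of them
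converges in law to a vector whose coordinates are independent and distributed as
$Z(\ell\tau_1),\ldots,Z(\ell\tau_k)$. Since $G$ is open and convex, the argument of
Theorem \ref{th:main} gives
\[
\liminf_{\alpha\to\infty}\frac1\alpha\log P(V_\alpha\in G)\geq
\sum_j\frac1\ell\log P\big(Z(\ell\tau_j)/\ell\in G_j\big).
\]
By Theorem \ref{th:main} applied to $Z$, the lower limit of the right-hand side as
$\ell\to\infty$ is at least $-\sum_j\tau_j\inf_{x\in G_j}\Lambda^*(x/\tau_j)$, which
equals $-\inf_GJ_\pi$.
\end{proof}

\subsection{The topology of uniform convergence}

Let $D[0,1]$ be the space of c\`adl\`ag functions. Put
$J(f)=\int_0^1\Lambda^*(\dot f(s))\dd s$ if $f$ is absolutely continuous with
$f(0)=0$, and $J(f)=\infty$ otherwise. The following is Theorem 4.4 of Bordenave
and Torrisi (2007) without their condition on $L$.

\begin{Theorem}\label{th:unif}
If $\D_S=\R$, then $\{\xi_\alpha\}$ satisfies the LDP on $D[0,1]$, with speed
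$\alpha$ and good rate function $J$, in the topology of uniform convergence and
hence also in that of point-wise convergence.
\end{Theorem}

\begin{proof}
We first check that $\tilde J=J$ on $\mathcal X$, by the standard argument (compare
Dembo and Zeitouni (1998), Lemma 5.1.6). Jensen's inequality gives $\tilde J\leq J$.
Suppose that $\tilde J(f)<\infty$. Then $f$ is non-decreasing. For disjoint intervals
$(a_i,b_i)$ of total length $\eta$ and any $\theta>0$, the bounds $\Lambda^*\geq0$ and
$\Lambda^*(x)\geq\theta x-\Lambda(\theta)$ give
\[
\sum_i(f(b_i)-f(a_i))\leq\big(\tilde J(f)+\eta\Lambda(\theta)\big)/\theta .
\]
Taking $\theta$ large and then $\eta$ small, we see that $f$ is absolutely continuous.
Its slopes over dyadic intervals converge a.e.\ to $\dot f$, so Fatou's lemma and the
lower semi-continuity of $\Lambda^*$ give $J(f)\leq\tilde J(f)$.

Let $M$ be the set of non-decreasing c\`adl\`ag functions in $\mathcal X$. It contains
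the paths $\xi_\alpha$ and all $f$ with $J(f)<\infty$. We now use P\'olya's remark on
monotone functions. Let $f\in M$ be continuous, and choose a partition on which its
increments are less than $\varepsilon$. Any $g\in M$ which is within $\varepsilon$ of $f$
at the points of the partition is within $2\varepsilon$ of $f$ everywhere. Therefore:
\begin{quote}
if $J(f)<\infty$, each uniform ball around $f$ contains $O\cap M$ for some
finite-dimensional open neighbourhood $O$ of $f$ in $\mathcal X$.
\end{quote}
Let $B\subset D[0,1]$ and $J(f)<\infty$. If $f$ is in the uniform interior of $B$, then
$\{\xi_\alpha\in O\}\subset\{\xi_\alpha\in B\}$ for some such $O$, and the lower bound
follows from Theorem \ref{th:point}. If $f$ is in the point-wise closure of $B\cap M$,
then it is in the uniform closure of $B$. So the upper bound follows from Theorem
\ref{th:point} applied to $B\cap M$. Finally, the two topologies agree on the level sets
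of $J$, which are therefore uniformly compact.
\end{proof}

\begin{Remark}
Theorem 4.1 of Bordenave and Torrisi (2007) states the point-wise LDP on $D[0,1]$ with
rate function $J$ when $\D_S$ is open, under the hypotheses of their scalar theorem.
For $\D_S=\R$ this is contained in Theorem \ref{th:unif}. If $\theta_0=\sup\D_S$ is
finite, as for a geometric cluster size, the statement has to be modified. Indeed,
in this case $\Lambda^*(x)\leq\theta_0x+\nu$ for $x\geq0$. The functions
$f_n(s)=\min\{1,(1+n(s-\frac12))^+\}$, $n\geq2$, thus satisfy $J(f_n)\leq\theta_0+\nu$,
while their point-wise limit $\mathbf 1_{[1/2,1]}$ has $J=\infty$. So $J$ is not lower
semi-continuous, and Theorem \ref{th:point} is the appropriate replacement. That jumps
have a finite cost in this regime is known for processes with independent increments,
see Lynch and Sethuraman (1987).
\end{Remark}

\section{Large deviations of spatial Poisson cluster processes}

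The definitions of Section 2.1 and formulas (\ref{eq:mass}) and (\ref{eq:laplace}) are
unchanged in $\R^d$, with $L$ measured in the Euclidean norm. Let $b(0,r)$ be the ball
of radius $r$ about the origin, and $\omega_d(r)$ its volume. Theorem 5.1 of Bordenave
and Torrisi (2007) also holds without essential smoothness and without moments of $L$.

\begin{Theorem}\label{th:space}
The family $\{N(b(0,r))/\omega_d(r)\}$ satisfies the LDP on $\R$ with speed
$\omega_d(r)$ and rate function $\Lambda^*$, which is good if $0\in\D_S^\circ$.
\end{Theorem}

\begin{proof}
Put $t=\omega_d(r)$ and replace $(0,t]$ by $b(0,r)$ in Section 3.1. The shape of the
window was used only to bound the measure of $\{n>0\}$. This set is now a union of $S$
balls of radius $r$ inside $b(0,r+L)$, so its measure is at most $t\min(S,(1+L/r)^d)$.
Hence Lemma \ref{le:K} holds, and the proof of Theorem \ref{th:main} applies word for word.
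\end{proof}

For a spatial Hawkes process, whose fertility rate is a function on $\R^d$ with integral
$\mu\in(0,1)$, the law of $S$ is again (\ref{eq:borel}). So Theorem \ref{th:space} holds
with the good rate function (\ref{eq:hawkes}), whatever the tail of the fertility rate.

\section{Extensions and open problems}

A stationary Hawkes process with iid random fertility rates, whose integrals have mean
less than one, is a Poisson cluster process with $\EE[S]<\infty$. Theorem \ref{th:main}
therefore applies to it. This is the stationary counterpart of the LDP by which Karabash
and Zhu (2015) answered a question of Bordenave and Torrisi (2007).

The colouring argument relies on infinite divisibility, so it does not apply to
non-linear Hawkes processes, for which we refer to Zhu (2014). It would be interesting
to know whether an approximate decomposition into independent pieces can serve the same
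purpose there.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{0.2cm}

Bahadur, R.R. and Zabell, S.L. (1979), Large deviations of the sample mean in general
vector spaces, {\em Ann. Probab.} {\bf 7}, 587--621.

Bolthausen, E. (1984), On the probability of large deviations in Banach spaces,
{\em Ann. Probab.} {\bf 12}, 427--435.

Bordenave, C. and Torrisi, G.L. (2007), Large deviations of Poisson cluster processes,
{\em Stoch. Models} {\bf 23}, 593--625; arXiv:0704.1463.

Burton, R.M. and Dehling, H. (1990), Large deviations for some weakly dependent random
processes, {\em Statist. Probab. Lett.} {\bf 9}, 397--401.

Daley, D.J. and Vere-Jones, D. (2003), {\em An Introduction to the Theory of Point
Processes}, Vol.~I, 2nd edition, Springer, New York.

Dembo, A. and Zeitouni, O. (1998), {\em Large Deviations Techniques and Applications},
2nd edition, Springer, New York.

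Gao, F. and Zhu, L. (2021), Precise deviations for Hawkes processes, {\em Bernoulli}
{\bf 27}, 221--248.

Hawkes, A.G. (1971), Spectra of some self-exciting and mutually exciting point processes,
{\em Biometrika} {\bf 58}, 83--90.

Hawkes, A.G. and Oakes, D. (1974), A cluster process representation of a self-exciting
process, {\em J. Appl. Probab.} {\bf 11}, 493--503.

Jagers, P. (1975), {\em Branching Processes with Biological Applications}, Wiley, London.

Karabash, D. and Zhu, L. (2015), Limit theorems for marked Hawkes processes with
application to a risk model, {\em Stoch. Models} {\bf 31}, 433--451.

Karim, R.S., Laeven, R.J.A. and Mandjes, M. (2025), Compound multivariate Hawkes
processes: large deviations and rare event simulation, {\em Bernoulli} {\bf 31}.

Kingman, J.F.C. (1993), {\em Poisson Processes}, Oxford University Press, Oxford.

Leblanc, T. (2025), Exponential moments for Hawkes processes under minimal assumptions,
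arXiv:2505.15253.

Lynch, J. and Sethuraman, J. (1987), Large deviations for processes with independent
increments, {\em Ann. Probab.} {\bf 15}, 610--627.

Zhu, L. (2014), Process-level large deviations for nonlinear Hawkes point processes,
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 50}, 845--871.

\endgroup
\end{document}
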